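\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\ep}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Dimension-free Lipschitz null-homotopies \\
in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
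\maketitle

\begin{abstract}
We prove that a null-homotopic $L$-Lipschitz map from a finite complex $X$ to an irreducible Riemannian symmetric space has a $CL$-Lipschitz null-homotopy, where $C$ depends only on $X$. In particular, all simply connected irreducible symmetric spaces satisfy a quadratic isoperimetric inequality with one constant. For the classical spaces we obtain the same estimate in every Schatten norm, and we show that it fails for the Ky Fan norms.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In \cite{CDMW}, G. R. Chambers, D. Dotterrer, F. Manin and S. Weinberger proved that a null-homotopic $L$-Lipschitz map from a finite complex $X$ to a compact simply connected Lie group $Y$ has a null-homotopy with Lipschitz constant at most $C(L+1)$. A. Berdnikov and Manin \cite{BM} obtained the same estimate for every symmetric space of compact type (see Theorem \ref{fixed}). In both results, $C$ depends on $X$ and on $Y$. We show here that, for irreducible symmetric spaces, the dependence on $Y$ can be removed.

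The problem of bounding homotopies linearly in $L$ was raised by M. Gromov \cite{G}. S. Ferry and Weinberger \cite{FW} treated targets with finite homotopy groups. Further progress was made in \cite{CDMW} and \cite{CMW}, through Manin's shadowing principle \cite{M}, and in Berdnikov's work on maps from $S^3$ to $S^2$ (\cite{B}). These papers fix the target and take their constants from a triangulation or a minimal model of it. Estimates which are uniform in the size of matrices have appeared elsewhere, for the operator norm. T. Katsura and H. Matui \cite[Proposition 4.6]{KM} showed that a null-homotopic $L$-Lipschitz loop in $U(n)$ bounds a Lipschitz disc whose constant depends on $L$ but not on $n$. Their bound is not linear in $L$. B. Hunger \cite[Lemma 3.5]{Hu} obtained a linear bound, independent of $n$, for maps from spheres to $U(n)$ with sufficiently small Lipschitz constant.

Our purpose is to prove an estimate which is both linear in $L$ and independent of the target. Given a connected finite complex $X$, we find a constant $C$ such that every null-homotopic $L$-Lipschitz map from $X$ to any irreducible Riemannian symmetric space has a $CL$-Lipschitz null-homotopy $[0,1]\times X\to Y$ (Theorem \ref{main2}). We know of no earlier estimate of this kind, even for loops in $SU(n)$. It is deduced from a result on the classical groups, the Grassmannians and the other classical symmetric spaces, which holds in the Schatten $p$-norm with $C$ independent of $p\in[1,\infty]$ as well (Theorem \ref{main1}). The Riemannian metric corresponds to $p=2$. This case does not follow from the case $p=\infty$, because the two norms differ by a factor of order $\sqrt n$. Indeed, the statement is false for some other unitarily invariant norms (Proposition \ref{KyFan}).

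The paper is arranged as follows. In Section 2, we fix notation, describe the classical spaces in a uniform way and introduce tame maps. In Section 3, we contract maps of bounded Lipschitz constant in the operator norm, uniformly in the size. This part uses the $K$-theory of products of matrix algebras and a general position argument in the manner of M. A. Rieffel \cite{R}. Section 4 passes to the Schatten norms. Its main observation is that, on a cube of side $t$, a $1$-Lipschitz map for the $p$-norm can move only about $t^p$ eigenvalues by a definite amount. In Section 5, we deform a map to one which varies on a larger scale. Cells of dimension at most $p$ are controlled by the observation above, and the other cells by Chern character forms. Here we borrow the layering of cochains from \cite{CDMW} and \cite{M}, and the successive doubling of scales from \cite{B} and \cite{BM}. The main theorems and the counterexample are proved in Section 6.

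%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Let $I=[0,1]$. By a complex we mean a connected union of faces of a cube $I^D$, of positive dimension, with its path metric. Every connected finite simplicial complex of positive dimension is bi-Lipschitz homeomorphic to a complex in this sense. The dilation of a complex $Z$ by $t>0$ is written $tZ$.

For a complex $X$ and a metric space $Y$, let $C(X,Y)$ be the infimum of the numbers $C$ with the following property: every null-homotopic Lipschitz map $f:X\to Y$ has a homotopy $H:I\times X\to Y$ to a constant map with $\Lip(H)\leq C\Lip(f)$.

\begin{thm}[{\cite[Theorem A]{BM}}]\label{fixed}
Let $X$ be a complex and let $Y$ be a simply connected symmetric space of compact type. There exists $C$, depending on $X$ and $Y$, such that every null-homotopic $L$-Lipschitz map $X\to Y$ has a $C(L+1)$-Lipschitz null-homotopy.
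\end{thm}

Maps with small Lipschitz constant can be contracted in a chart. Hence Theorem \ref{fixed} says that $C(X,Y)<\infty$. For Riemannian manifolds $Y$, the number $C(X,Y)$ is unchanged by scaling. It is also unchanged by passing to a covering, because null-homotopies lift. Moreover,
\begin{equation}\label{product}
C(X,Y_1)^2\leq C(X,Y_1\times Y_2)^2\leq C(X,Y_1)^2+C(X,Y_2)^2 .
\end{equation}
If $Y$ is a Hadamard manifold, contraction along geodesics gives $C(X,Y)\leq1+\diam X$. Thus $C(X,Y)$ is finite for each individual symmetric space.

We fix an integer $d\geq1$, and all complexes to be contracted have dimension at most $d$. We write $x\lesssim y$ if $x\leq Cy$, where $C$ depends only on $d$, on the undilated complex under consideration and on the number $\Lambda\geq1$ in the hypothesis, if there is one. A quantity $x$ is bounded if $x\lesssim1$. These constants never depend on the target, on $p$ or on a scale.

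Suppose that a subcomplex of $I^D$ is subdivided into cubes of side $h$. For each vertex $z$, choose a $4/h$-Lipschitz function $0\leq\chi_z\leq1$ which is $1$ within $\ell^\infty$-distance $h/2$ of $z$ and $0$ beyond distance $3h/4$. The colour of $z$ is the class of $z/h$ in $(\Z/2)^D$. At every point some $\chi_z$ equals $1$, and functions of the same colour have disjoint supports.

\bigskip

Let $\F$ be $\R$, $\C$ or $\HH$, and let $U_n(\F)$ be the unitary group of $M_n(\F)$. Ranks, traces and the Schatten norms $\nm{\cdot}_p$ are computed by regarding all matrices as complex matrices in the usual way. Thus
\[ \nm{x}_\infty\leq\nm{x}_p\leq(\rank x)^{1/p}\nm{x}_\infty . \]
We write $\Lip_p$ for the Lipschitz constant with respect to $\nm{\cdot}_p$. For an injective matrix $x$, let $\pol(x)=x(x^*x)^{-1/2}$. On the matrices whose singular values lie in $[\delta,\delta^{-1}]$, the map $\pol$ is Lipschitz in every Schatten norm, with a constant depending only on $\delta$. This follows by expanding $(x^*x)^{-1/2}$ in powers of $1-\delta^2x^*x$.

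Consider the following real $C^*$-algebras $A$ with involutive automorphisms $\sigma$. Here $J$ is the standard complex structure on $\R^{2n}$, and $m\geq n$.
\begin{center}
\begin{tabular}{clll}
type & $A$ & $\sigma$ & $Y$ \\ \hline
I & $M_n(\F)\oplus M_n(\F)$ & flip & $SO(n)$, $U(n)$, $Sp(n)$ \\
II & $M_n(\C)$ & $x\mapsto\bar x$ & $U(n)/O(n)$ \\
III & $M_{2n}(\C)$ & $x\mapsto J\bar xJ^*$ & $U(2n)/Sp(n)$ \\
IV & $M_{2n}(\R)$ & $\Ad J$ & $SO(2n)/U(n)$ \\
V & $M_n(\HH)$ & $\Ad i$ & $Sp(n)/U(n)$ \\
VI & $M_{n+m}(\F)$ & $\Ad(1_n\oplus-1_m)$ & $n$-planes in $\F^{n+m}$
\end{tabular}
\end{center}

\begin{df}
For a pair $(A,\sigma)$ in the table, let $G$ be the unitary group of $A$ and let $K=G^\sigma$. The connected component $Y$ of $1$ in $\{u\in G\mid\sigma(u)=u^*\}$ is called a classical space of size $n$.
\end{df}

This is the Cartan embedding of the space in the last column. The identity component of $G$ acts transitively on $Y$ by $g\cdot u=gu\sigma(g)^*$, isometrically for every $p$, and $Y$ is a component of $G/K$. If $x\in A$ is invertible and $\sigma(x)=x^*$, then $\sigma(\pol(x))=\pol(x)^*$. In types IV--VI, $\sigma$ is implemented by a self-adjoint unitary complex matrix $S$. In type VI, $u\mapsto(1+uS)/2$ identifies $Y$ with the projections onto $n$-planes. In all types,
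\begin{equation}\label{rank}
\rank(u-v)\leq4n\qquad(u,v\in Y).
\end{equation}

If $e\in A$ is a projection with $\sigma(e)=e$, then $(eAe,\sigma)$ is a pair of the same type, up to an interchange of the two parameters in type VI. Its classical space is identified with the corner $Y_e=Y\cap(eAe+1-e)$. Choose $N_0\geq2^{d+1}$ so large that passing from a corner of size at least $N_0$ to the whole pair does not change $\pi_j(G)$, $\pi_j(K)$ and $\pi_j(Y)$ for $j\leq d+1$. We say that $Y$ is stable if $n\geq N_0$. Let $Y_0$ be the space of the same type over the same field, with all parameters equal to $N_0$. A stable $Y$ contains $\lfloor n/N_0\rfloor$ mutually orthogonal copies of $Y_0$, conjugate under the identity component of $K$. We use them to form block sums of maps into $Y_0$.

We recall some classical facts (\cite{Bo}). Let $Y$ be stable and $1\leq j\leq d$. The group $\pi_j(Y)$ is $\Z$, $\Z/2$ or $0$, and we fix a generator $\alpha_j$ coming from $Y_0$. When it is infinite, it is detected by a Chern character form. In types I--III this happens only for odd $j$, and the form is $\Tr(u^*du)^j$, where we use the first component of $u$ in type I. In types IV--VI it happens only for even $j$, and the form is $\Tr\bigl(uS\,(d(uS))^j\bigr)$. Taking the real part of a multiple, we obtain a closed invariant real form $\omega_j$ with period $1$ on $\alpha_j$. The multiple does not depend on the size. We put $\omega_j=0$ when $\pi_j(Y)$ is finite. It follows that $\pi_1(Y)$ acts trivially on $\pi_j(Y)$. H\"older's inequality gives
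\begin{equation}\label{form}
\lvert\omega_j(\xi_1,\dots,\xi_j)\rvert\lesssim\nm{\xi_1}_j\cdots\nm{\xi_j}_j .
\end{equation}
By \eqref{rank} and \eqref{form}, a map $f:\partial I^{j+1}\to Y$ with $\Lip_\infty(f)\leq\Lambda$ represents $k\alpha_j$ for some $k$ with $\lvert k\rvert\lesssim n$.

\begin{df}
Fix $p\in[1,\infty]$ and let $t\geq1$. A map $f$ into $Y$ is $\Lambda$-tame at scale $t$ if
\[ \Lip_p(f)\leq\Lambda\quad\text{and}\quad\Lip_\infty(f)\leq\Lambda/t . \]
It is tame at scale $t$ if this holds with a bounded constant. We put $\kappa(t)=\min\{n,t^p\}$ for $p<\infty$, and $\kappa(t)=n$ for $p=\infty$.
\end{df}

\begin{lem}\label{realize}
Let $Y$ be stable, $1\leq j\leq d$ and $t\geq1$. If $\lvert k\rvert\leq\Lambda\kappa(\Lambda t)$, then $k\alpha_j$ is represented, at any base point, by a map $tI^j\to Y$ which is tame at scale $t$ and constant on the boundary.
\end{lem}
\begin{proof}
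By homogeneity we may use the base point $1$. Fix Lipschitz representatives of $\pm\alpha_j$ in $Y_0$, rescaled to $tI^j$. Let $r$ be the largest integer with $r\leq n/N_0$ and $r\leq\kappa(\Lambda t)$. Then $r\geq1$ and $\lvert k\rvert\lesssim r$. A block sum of at most $r$ of the representatives has $\Lip_\infty\lesssim1/t$ and $\Lip_p\lesssim r^{1/p}/t\lesssim1$. It represents the sum of their classes. A concatenation of boundedly many such block sums represents $k\alpha_j$.
\end{proof}

Let $F:tI^j\to Y$ be tame at scale $t$. We can reparametrize $F$, relative to the boundary, so that it is constant on the concentric cube of half the size, and then place the map of Lemma \ref{realize} there. We call this operation inserting $k\alpha_j$. It preserves tameness, and it adds $k$ to $\int F^*\omega_j$ when $\pi_j(Y)$ is infinite.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
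\section{Contractions in the operator norm}

In this section only the operator norm is used. A map is called controlled if $\Lip_\infty$ is bounded. For a unital real $C^*$-algebra $B$, we have $K_{j+1}(B)=\pi_j(U_\infty(B))$, where $U_\infty(B)$ is the stable unitary group.

\begin{lem}\label{Ktheory}
Let $(n_i)_i$ be a sequence of positive integers and let $B=\prod_iM_{n_i}(\F)$ be the algebra of bounded sequences. Then $K_j(B)\to\prod_iK_j(M_{n_i}(\F))$ is injective for every $j$.
\end{lem}
\begin{proof}
Write $B=B_0\otimes\F$ with $B_0=\prod_iM_{n_i}(\R)$. Taking ranks identifies both $K_0(B_0)$ and $K_0(B_0\otimes\C)$ with
\[ \Gamma=\{(k_i)_i\in\textstyle\prod_i\Z\mid\sup_i\lvert k_i\rvert/n_i<\infty\}, \]
and $K_1(B_0\otimes\C)=0$. Consider the exterior product
\[ \varphi:\Gamma\otimes K_*(\F)\to K_*(B). \]
The algebra $\F\otimes_\R\C$ is $\C$, $\C\oplus\C$ or $M_2(\C)$. By complex Bott periodicity, the corresponding map $\Gamma\otimes K_*(\F\otimes\C)\to K_*(B\otimes\C)$ is an isomorphism.

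For every real $C^*$-algebra $E$ there is a natural exact sequence
\[ \cdots\to K_{j-1}(E)\xrightarrow{\ \eta\ }K_j(E)\to K_j(E\otimes\C)\to K_{j-2}(E)\to\cdots \]
with $\eta^3=0$. See \cite[Theorem 2.1]{S}; the non-separable case follows by taking inductive limits. The sequence for $\F$ remains exact after tensoring with the torsion-free group $\Gamma$, and $\varphi$ maps it to the sequence for $B$. A diagram chase shows that $\eta$ is surjective on both $\ker\varphi$ and $\operatorname{coker}\varphi$. Hence $\varphi$ is an isomorphism. This is the descent argument of \cite{Ka} and \cite[Lemma 3.1]{S}.

The composite of $\varphi$ with the map in the statement sends $(k_i)_i\otimes x$ to $(k_ix)_i$. It is injective, because $K_j(\F)$ is $\Z$, $\Z/2$ or $0$, and $\Gamma\cap\prod_i2\Z=2\Gamma$.
\end{proof}

\begin{lem}\label{destabilize}
Let $M=2^{d+1}$, $j\leq d$ and $N\geq(M+1)q$. Suppose that $U:I^{j+1}\to U_N(\F)$ has $\Lip_\infty(U)\leq\Lambda$ and maps the boundary into $U_{N-q}(\F)$. Then there is a controlled map $I^{j+1}\to U_{N-q}(\F)$ with the same boundary values.
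\end{lem}
\begin{proof}
Let $v$ and $v_0$ be the $N\times q$ matrices formed by the last $q$ columns of $U$ and of $1$. Thus $v=v_0$ on the boundary. We first deform $v$ to $v_0$.

Put $\ep=1/(16M)$. Subdivide $I^{j+1}$ into boundedly many cubes so that $v$ varies by at most $\ep$ on the support of each $\chi_z$. Assign to the colours $\nu$ disjoint $q\times q$ blocks $v_\nu$ in the first $N-q$ rows of $v$. For a vertex $z$ of colour $\nu$, choose a matrix $a_z$ within $\ep$ of $v_\nu(z)$ whose singular values are at least $\ep$. Replace each $v_\nu$ by
\[ v_\nu+\sum_{z\text{ of colour }\nu}\chi_z(a_z-v_\nu). \]
The resulting map $w$ is controlled and satisfies $\nm{w-v}\leq2M\ep=1/8$. At every point, its first $N-q$ rows form a matrix bounded below by $\ep$.

Let $\chi=\min\{1,8\nm{v-v_0}\}$ and $w'=v+\chi(w-v)$. The segment from $v$ to $w'$ stays within $1/8$ of $v$. Where $\chi<1$, the segment from $w'$ to $v_0$ stays within $1/4$ of $v_0$. Where $\chi=1$, every unit vector $\xi$ satisfies
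\[ \nm{((1-s)w'+sv_0)\xi}\geq\max\{(1-s)\ep,\ s-\tfrac98(1-s)\}\geq\ep/4 . \]
Applying $\pol$, we obtain a controlled homotopy of isometries from $v$ to $v_0$, fixed on the boundary.

For isometries $x,y$ with $\nm{x-y}\leq1/4$, put $T=yx^*+(1-yy^*)(1-xx^*)$. Then $\nm{T-1}\leq3/4$, $Tx=y$ and $T^*Tx=x$. So $\pol(T)x=y$, and $T=1$ if $x=y$. Cut the homotopy into boundedly many steps of size at most $1/4$ and multiply the corresponding unitaries. This gives a controlled map $g:I^{j+1}\to U_N(\F)$ with $gv=v_0$ and with $g=1$ on the boundary. The map $gU$ has the required properties.
\end{proof}

\begin{lem}\label{groups}
Let $n\geq N_0$ and $0\leq j\leq d$. Every null-homotopic map $u:\partial I^{j+1}\to U_n(\F)$ with $\Lip_\infty(u)\leq\Lambda$ has a controlled extension to $I^{j+1}$.
\end{lem}
\begin{proof}
Two points in the same component are joined by a path of length at most $\pi$, which settles the case $j=0$. Let $j\geq1$ and suppose that the assertion fails. Then there are such maps $u_i$ into $U_{n_i}(\F)$, with $u_i(0)=1$, for which $u_i$ has no $i$-Lipschitz extension. Together they define a Lipschitz map $u$ into the unitary group of $B=\prod_iM_{n_i}(\F)$.

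By Lemma \ref{Ktheory}, the class of $u$ in $K_{j+1}(B)$ is zero. Hence, for some $l$, the map $u\oplus1$ extends to a continuous map from $I^{j+1}$ to the unitary group of $M_l(B)$. We may take the extension to be Lipschitz, by approximating it relative to the boundary and applying $\pol$. Its components are extensions of $u_i\oplus1$ in $U_{ln_i}(\F)$, with Lipschitz constants independent of $i$.

Now apply Lemma \ref{destabilize} repeatedly, with $q=\lfloor n_i/M\rfloor$ except possibly for a smaller $q$ in the last step. After at most $2lM$ steps we reach $U_{n_i}(\F)$. The Lipschitz constants of the resulting extensions are bounded independently of $i$, a contradiction.
\end{proof}

From now on, we also allow the domain $\partial I$, with its two points at distance $1$.

\begin{prop}\label{bounded}
Let $Y$ be a stable classical space and let $Z$ be $\partial I$ or a complex of dimension at most $d$. Every null-homotopic map $f:Z\to Y$ with $\Lip_\infty(f)\leq\Lambda$ has a controlled homotopy to a constant map.
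\end{prop}
\begin{proof}
Any two points of $Y$ are joined by a path of length at most $2\pi$. This settles the case $Z=\partial I$.

Next let $Z=\partial I^{j+1}$ with $1\leq j\leq d$. After a controlled homotopy, we may assume that $f=1$ outside one face. So we regard $f$ as a map $(I^j,\partial I^j)\to(Y,1)$. Put $f_i(x)=f(ix/l)$ for $0\leq i\leq l$, where $l$ is bounded and $\nm{f_{i+1}-f_i}\leq1/2$. If $u\in Y$ and $\nm{u-1}\leq1/2$, then $u^{1/2}\cdot1=u$. Therefore
\[ g_0=1,\qquad g_{i+1}=g_i\,(g_i^*\cdot f_{i+1})^{1/2} \]
defines controlled maps $g_i:I^j\to G$ with $g_i\cdot1=f_i$.

The map $g_l$ sends $\partial I^j$ into $K$. This restriction is null-homotopic in $K$, because it represents the boundary of $[f]=0$. Apply Lemma \ref{groups} to the factors of $K$ to extend it to a controlled map $g':I^j\to K$. Then $g=g_lg'^*$ is a controlled lift of $f$ which equals $1$ on $\partial I^j$. Its class lies in the image of $\pi_j(K)\to\pi_j(G)$.

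We claim that this class is represented by a controlled map $g'':(I^j,\partial I^j)\to(K,1)$. In types I--V, the coordinates of $[g]$ with respect to the generators are $\lesssim n$. The map $\pi_j(K)\to\pi_j(G)$ is a homomorphism of finitely generated abelian groups which does not depend on $n$. So $[g]$ has a preimage whose coordinate is $\lesssim n$, and Lemma \ref{realize}, applied to the group $K$, gives $g''$. In type VI, the coordinate of $[g]$ is $\lesssim n+m\leq2m$. We then apply Lemma \ref{realize} to the factor $U_m(\F)$ of $K$, whose $\pi_j$ maps isomorphically onto $\pi_j(G)$. This proves the claim.

The map $gg''^*$ is a null-homotopic controlled lift of $f$. By Lemma \ref{groups}, it has a controlled null-homotopy relative to $\partial I^j$. We project this homotopy to $Y$.

Finally, let $Z$ be arbitrary. We deform $f$ in a controlled way so that it becomes $1$ on the skeleta $Z^{(0)},Z^{(1)},\dots$ in turn. Controlled homotopies extend from a skeleton to $Z$, since $I\times Z$ has a Lipschitz retraction onto $(\{0\}\times Z)\cup(I\times Z^{(j)})$. For $Z^{(0)}$ we use paths.

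Suppose that $f=1$ on $Z^{(j-1)}$. The restrictions of $f$ to the $j$-cells define a cochain $c\in C^j(Z;\pi_j(Y))$ with coordinates $\lesssim n$. A homotopy $H:I\times Z^{(j-1)}\to Y$ from $1$ to $1$ defines a cochain $\partial H\in C^j(Z;\pi_j(Y))$ as follows. Its value on a cell $Q$ is the class of the map on $\partial(I\times Q)$ which is $H$ on $I\times\partial Q$ and $1$ on the two ends. Concatenations and block sums of homotopies correspond to sums of cochains. The cochains $\partial H$ form a subgroup, and by stability it is the same for $Y$ as for $Y_0$. Fix generators $\partial H_1,\dots,\partial H_r$ of this subgroup, with Lipschitz maps $H_i$ into $Y_0$.

Since $f$ is null-homotopic, $c$ belongs to the subgroup. Subgroups of finitely generated abelian groups are undistorted, and so $c=\sum k_i\,\partial H_i$ with $\lvert k_i\rvert\lesssim n$. Boundedly many concatenations of block sums of the $H_i$ and their reverses give a controlled $H$ with $\partial H=c$. Reverse $H$ if the orientations require it. Then, for each $j$-cell $Q$, the map on $\partial(I\times Q)$ given by $f$, $H$ and $1$ is null-homotopic. It has a controlled extension by the case of spheres. This completes the induction.
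\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tame maps}

We fix $p\in[1,\infty]$ and a stable classical space $Y$ of size $n$. The first lemma provides tame fillings, and the second bounds the error in their homotopy classes.

\begin{lem}\label{fill}
Let $Z$ be as in Proposition \ref{bounded} and let $t\geq1$. Suppose that $f:tZ\to Y$ is null-homotopic and $\Lambda$-tame at scale $t$. Then $f$ has a homotopy $[0,t]\times tZ\to Y$ to a constant map which is tame at scale $t$. In particular, if $Z=\partial I^{j+1}$, then $f$ has a tame extension to $tI^{j+1}$.
\end{lem}
\begin{proof}
For $p=\infty$ this is Proposition \ref{bounded}. Let $p<\infty$. We may assume that $f$ takes the value $1$, so that $\nm{f(x)-1}_p\lesssim t$ for all $x$.

Put $\ep=1/16$. There are boundedly many points $x_i$ such that every value of $f$ is within $\ep$ of some $f(x_i)$ in the operator norm. Let $e_i\in A$ be the spectral projection of $\lvert f(x_i)-1\rvert$ for $(\ep,\infty)$. Then
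\[ (\rank e_i)^{1/p}\leq\ep^{-1}\nm{f(x_i)-1}_p\lesssim t . \]
Let $e$ be the supremum of all the $e_i$, all the $\sigma(e_i)$ and the unit of one copy of $Y_0$. Then $\sigma(e)=e$, the corner $Y_e$ is stable, and $(\rank e)^{1/p}\lesssim t$.

Each $f(x)-1$ is within $2\ep$ of some $(f(x_i)-1)e_i\in eAe$. Hence $f'=efe+1-e$ satisfies
\[ \nm{f'-f}_\infty\leq1/4,\qquad\nm{f'-f}_p\leq2\nm{f-1}_p\lesssim t . \]
It follows that
\[ (s,x)\mapsto\pol\Bigl(f(x)+\frac st\,(f'(x)-f(x))\Bigr),\qquad0\leq s\leq t, \]
is a tame homotopy in $Y$ from $f$ to a map into $Y_e$. By stability, the latter map is null-homotopic in $Y_e$. Proposition \ref{bounded} gives a null-homotopy of it in $Y_e$, of duration $t$, with $\Lip_\infty\lesssim1/t$. This null-homotopy has $\Lip_p\lesssim(\rank e)^{1/p}/t\lesssim1$. We concatenate the two homotopies and double the speed.
\end{proof}

In the next lemma, the map is not assumed to be tame.

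\begin{lem}\label{degree}
Let $1\leq j\leq d$, $j\leq p<\infty$ and $1\leq t^p\leq n$. If $f:\partial(tI^{j+1})\to Y$ satisfies $\Lip_p(f)\leq\Lambda$, then
\[ \Bigl\lvert\int f^*\omega_j\Bigr\rvert\leq\Lambda'\kappa(\Lambda't) \]
for a bounded number $\Lambda'$.
\end{lem}
\begin{proof}
If $\rank\xi\leq r$, then $\nm{\xi}_j^j\leq r^{1-j/p}\nm{\xi}_p^j$. By \eqref{rank} and \eqref{form}, the integral is $\lesssim t^jn^{1-j/p}\leq n$ in absolute value. It remains to bound it by a bounded multiple of $(Ct)^p$, with $C$ bounded.

We may assume that $f$ takes the value $1$. Fix a smooth odd function $\phi:\R\to\R$ such that $\phi(x+2\pi)=\phi(x)+2\pi$ and $\phi=0$ on $[-1,1]$. Define functions on the unit circle by
\[ \theta_s(e^{ix})=e^{i((1-s)x+s\phi(x))},\qquad s\in I . \]
Their Fourier coefficients are real. Hence $\theta_s(u)\in A$ and $\sigma(\theta_s(u))=\theta_s(u)^*$ for $u\in Y$. Thus $f$ is homotopic in $Y$ to $f'=\theta_1(f)$.

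Since $\nm{u^l-v^l}_p\leq\lvert l\rvert\nm{u-v}_p$ and $\theta_1$ is smooth, we have $\Lip_p(f')\lesssim1$. The rank of $f'(x)-1$ is at most the number of eigenvalues $\lambda$ of $f(x)$ with $\lvert\lambda-1\rvert\geq1/2$. So
\[ \rank(f'(x)-1)\leq(2\nm{f(x)-1}_p)^p\leq(Ct)^p \]
for a bounded $C\geq1$. The derivatives of $f'$, being limits of difference quotients, have rank at most $2(Ct)^p$. Therefore
\[ \Bigl\lvert\int f^*\omega_j\Bigr\rvert=\Bigl\lvert\int f'^*\omega_j\Bigr\rvert\lesssim t^j(Ct)^{p-j}\leq(Ct)^p . \qedhere \]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Change of scale}

Let $X\subset I^D$ be a complex of dimension $d$, and let $L\geq1$ be a power of $2$. For a power of two $t\leq L$, we denote by $X_t$ the subdivision of $LX$ into cubes of side $t$. A cochain on $X_a$ is evaluated on a cell of a coarser subdivision by summation.

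The following is the real coisoperimetric inequality of \cite[Section 3]{CDMW}. We give a direct proof for cubical subdivisions.

\begin{lem}\label{coiso}
Let $j\geq1$ and $N=L/a$. Every coboundary $c\in C^j(X_a;\R)$ can be written as $c=\delta\gamma$ with $\nm{\gamma}_\infty\lesssim N\nm{c}_\infty$.
\end{lem}
\begin{proof}
Rescale so that $a=1$. On the real chains of the subdivided interval $[0,N]$, define maps $\rho$ and $h$ as follows. For a vertex $v$ and an edge $e$, put
\begin{gather*}
\rho(v)=(1-\tfrac vN)[0]+\tfrac vN[N],\qquad\rho(e)=\tfrac1N[0,N],\\
h(v)=(1-\tfrac vN)[0,v]-\tfrac vN[v,N],\qquad h(e)=0 .
\end{gather*}
Then $\rho$ is a chain map of $\ell^1$-norm $1$, the norm of $h$ is at most $N$, and $\partial h+h\partial=1-\rho$. On the cube, the maps
\[ \bar\rho=\rho^{\otimes D},\qquad\bar h=\sum_{i=1}^D\rho^{\otimes(i-1)}\otimes h\otimes1^{\otimes(D-i)} \]
satisfy the same identity. They preserve all faces, and so they act on the chains of $X_a$. Thus $c=c\circ\bar\rho+\delta(c\circ\bar h)$, where $\nm{c\circ\bar h}_\infty\leq DN\nm{c}_\infty$.

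The cochain induced by $c$ on the unsubdivided complex is a coboundary of norm at most $N^j\nm{c}_\infty$. It has a primitive $\gamma_0$ with $\nm{\gamma_0}_\infty\lesssim N^j\nm{c}_\infty$. The map $\bar\rho$ sends a small $(j-1)$-cell to $N^{1-j}$ times a convex combination of large cells. Hence $\gamma=\gamma_0\circ\bar\rho+c\circ\bar h$ is as required.
\end{proof}

\begin{prop}\label{coarsen}
Let $Y$ be a stable classical space of size $n$, and let $1\leq a\leq b\leq L$ be powers of $2$. Assume one of the following.
\begin{enumerate}
\item[(A)] $p<\infty$ and $b^p\leq n$.
\item[(B)] $2a\geq n^{1/p}$.
\end{enumerate}
Suppose that $f:LX\to Y$ is null-homotopic and $\Lambda$-tame at scale $a$. Then there is a homotopy $F:[0,T]\times LX\to Y$, with $T\leq3L$ and $\Lip_p(F)\lesssim1$, from $f$ to a map which is tame at scale $b$.
\end{prop}
\begin{proof}
Fix one of the two cases. In case (A), call an integer $j\geq1$ low if $j\leq p$, and high otherwise. In case (B), call every $j\geq1$ high. Suppose that $j\leq d$ is high, that $a\leq t\leq b$, and that $F$ is tame at scale $t$ on a $j$-cube of side $t$. Then
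\begin{equation}\label{high}
\Bigl\lvert\int F^*\omega_j\Bigr\rvert\lesssim\kappa(2t).
\end{equation}
Indeed, in case (A), each partial derivative $\xi$ satisfies $\nm{\xi}_j^j\leq\nm{\xi}_\infty^{j-p}\nm{\xi}_p^p\lesssim t^{p-j}$, and $t^p\leq\kappa(2t)$. In case (B), we have $\nm{\xi}_j^j\lesssim nt^{-j}$ by \eqref{rank}, and $\kappa(2t)=n$.

Put $N=L/a$. Let $t_i=a$ for $0\leq i\leq N$, and then let $t_{N+1}=2a$, $t_{N+2}=4a,\dots$, until the value $b$ is reached. Put
\[ \tau_i=t_1+\dots+t_i,\qquad\lambda_i=\min\{i/N,1\}, \]
and let $T$ be the last $\tau_i$. Thus $\tau_N=L$ and $T\leq3L$. For $i>N$ we have $t_i\leq\tau_i-L\leq2t_i$.

We divide $[0,T]\times LX$ into horizontal cells $\{\tau_i\}\times Q$ and vertical cells $[\tau_{i-1},\tau_i]\times Q$, where $Q$ is a cell of $X_{t_i}$. These cells are said to have scale $t_i$. The boundary of a cell of scale $t$ consists of cells of scale $t$ or $t/2$. We orient products with the time coordinate first.

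Put $F(0,x)=f(x)$. By induction on $j=0,1,\dots,d$, we define $F$ on the $j$-skeleton so that the following hold.
\begin{enumerate}
\item On each cell, $F$ is tame at the scale of that cell.
\item On the boundary of each vertical $(j+1)$-cell, $F$ is null-homotopic.
\item If $j$ is $0$ or low, then $F(\tau,x)=f(x)$ on the part of the $j$-skeleton where $\tau\leq L$.
\end{enumerate}
The constants in (1) will depend on $j$ but not on the index $i$. For $j=0$, put $F(\tau_i,x)=f(x)$. Suppose that $j\geq1$ and that the construction has been made for $j-1$. If $j$ is low, we define $F$ on the $j$-cells with $\tau\leq L$ by (3). The remaining $j$-cells are treated in two steps.

\medskip
\noindent\emph{Vertical cells.}
By (1), (2) and Lemma \ref{fill}, we can extend $F$ tamely over each vertical $j$-cell. If $j$ is low or $\pi_j(Y)$ is finite, we keep these extensions. Otherwise we correct them as follows.

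Define $c\in C^j(X_a;\R)$ by $c(Q)=\int_Qf^*\omega_j$. This is a coboundary, because $f$ is null-homotopic. By \eqref{high} and Lemma \ref{coiso},
\[ c=\delta\gamma,\qquad\nm{c}_\infty\lesssim\kappa(2a),\qquad\nm{\gamma}_\infty\lesssim N\kappa(2a). \]
By induction on $i$, we arrange that
\begin{equation}\label{shadow}
\Bigl\lvert\int_{[0,\tau_i]\times R}F^*\omega_j+\lambda_i\gamma(R)\Bigr\rvert\leq1
\end{equation}
for every $(j-1)$-cell $R$ of $X_{t_i}$. This is trivial for $i=0$. Suppose that it holds for $i-1$. The expression inside the absolute value is the sum of
\[ \int_{[0,\tau_{i-1}]\times R}F^*\omega_j+\lambda_{i-1}\gamma(R),\qquad
\int_{[\tau_{i-1},\tau_i]\times R}F^*\omega_j,\qquad(\lambda_i-\lambda_{i-1})\gamma(R). \]
The first term is at most $2^d$ in absolute value, because $R$ consists of at most $2^d$ cells of $X_{t_{i-1}}$. The second is $\lesssim\kappa(2t_i)$ by \eqref{high}. The third is $\lesssim\kappa(2a)$ if $i\leq N$, and is zero if $i>N$. So we obtain \eqref{shadow} by inserting $k\alpha_j$ into $[\tau_{i-1},\tau_i]\times R$ for some $k$ with $\lvert k\rvert\lesssim\kappa(2t_i)$. By Lemma \ref{realize}, the result is tame.

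\medskip
\noindent\emph{Horizontal cells.}
Let $Q$ be a $j$-cell of $X_{t_i}$. The map $F$ is already defined on the disc
\[ (\{0\}\times Q)\cup([0,\tau_i]\times\partial Q). \]
Hence it is null-homotopic on the boundary $\{\tau_i\}\times\partial Q$ of this disc. It is also tame there at scale $t_i$. For $j\geq2$ this follows from (1), and for $j=1$ it follows from $\Lip_p(f)\leq\Lambda$ and the fact that $Y$ has diameter at most $2$ in the operator norm. By Lemma \ref{fill}, we can extend $F$ tamely over $\{\tau_i\}\times Q$. The restriction of $F$ to $\partial([0,\tau_i]\times Q)$ then represents a class $k\alpha_j$.

We claim that $\lvert k\rvert\leq\Lambda'\kappa(\Lambda't_i)$ for a bounded $\Lambda'$. If $\pi_j(Y)$ is finite, we may take $k\in\{0,1\}$. Suppose that it is infinite. When $j$ is high, \eqref{shadow} and $\gamma(\partial Q)=c(Q)$ give
\begin{align*}
k&=\int_{\{\tau_i\}\times Q}F^*\omega_j-c(Q)-\int_{[0,\tau_i]\times\partial Q}F^*\omega_j\\
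&=\int_{\{\tau_i\}\times Q}F^*\omega_j-(1-\lambda_i)c(Q)+r,\qquad\lvert r\rvert\leq2j .
\end{align*}
The integral in the last line is $\lesssim\kappa(2t_i)$ by \eqref{high}. The next term is $\lesssim\kappa(2a)$ if $i\leq N$, and is zero if $i>N$. When $j$ is low, we have $i>N$, and $F$ is stationary up to time $L$ by (3). Hence $k\alpha_j$ is also the class of $F$ on $\partial([L,\tau_i]\times Q)$. The sides of this box lie between $t_i$ and $2t_i$, and $\Lip_p(F)\lesssim1$ on its boundary. So Lemma \ref{degree} applies. This proves the claim.

We now insert $-k\alpha_j$ into $\{\tau_i\}\times Q$. The map remains tame, and it becomes null-homotopic on $\partial([0,\tau_i]\times Q)$. The last property also holds for the cells on which $F$ was defined by (3).

\medskip
Conditions (1) and (3) are now satisfied. We check (2) by induction on $i$. If it holds for the vertical $(j+1)$-cells below time $\tau_{i-1}$, then $F$ extends continuously over $[0,\tau_{i-1}]\times Q$. Since $F$ is null-homotopic on $\partial([0,\tau_i]\times Q)$, it is then null-homotopic on $\partial([\tau_{i-1},\tau_i]\times Q)$. This finishes the induction on $j$.

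Finally, we fill the vertical $(d+1)$-cells by Lemma \ref{fill}. We have $\Lip_p(F)\lesssim1$ on every cell, and hence globally. The cells at time $T$ have scale $b$, and so $F(T,\cdot)$ is tame at scale $b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear null-homotopies}

We can now prove the main theorems, beginning with the classical spaces.

\begin{thm}\label{main1}
For every complex $X$ there is a constant $C$ with the following property. Let $Y$ be any classical space and let $1\leq p\leq\infty$. Then every null-homotopic Lipschitz map $f:X\to Y$ has a homotopy $H:I\times X\to Y$ to a constant map such that
\[ \Lip_p(H)\leq C\Lip_p(f). \]
\end{thm}
\begin{proof}
Let $X\subset I^D$, $d=\dim X$ and $L=\Lip_p(f)$. We may assume that $f$ takes the value $1$. If $L\diam X\leq1/2$, we take $H(s,x)=\pol((1-s)f(x)+s)$. Otherwise we increase $L$ by a bounded factor so that it becomes a power of $2$ with $L\geq1$.

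Suppose first that $Y$ is stable. Regarded as a map on $LX$, the map $f$ is $1$-tame at scale $1$. Let $b$ be the largest power of $2$ not exceeding $\min\{L,n^{1/p}\}$. If $b>1$, case (A) of Proposition \ref{coarsen} deforms $f$ to a map which is tame at scale $b$. If $b<L$, then $2b>n^{1/p}$, and case (B) deforms this map to one which is tame at scale $L$. Lemma \ref{fill}, with $Z=X$ and $t=L$, then contracts it. The whole homotopy has duration at most $7L$ and satisfies $\Lip_p\lesssim1$. Rescaling gives $H$.

Now suppose that $n<N_0$. By \eqref{rank}, all the Schatten metrics on $Y$ are equivalent up to a bounded factor. So we may work with the operator norm. Theorem \ref{fixed} and the remarks following it deal with any finite collection of spaces $Y$. It remains to reduce the Grassmannians with $n<N_0$ and large $m$ to such a collection.

Regard $f$ as a map $P$ into the projections onto $n$-planes in $\F^{n+m}$. Choose mutually orthogonal subspaces $E_\nu$ of dimension $2n$, one for each of the $2^D$ colours. Let $E$ be a subspace of bounded dimension which contains them all, with $\dim E\geq n+d+2$. Put $\ep=2^{-D-3}$. Subdivide $X$ with a mesh $h$ such that $1/h\lesssim L$ and $P$ varies by at most $\ep$ on the support of each $\chi_z$. For a vertex $z$ of colour $\nu$, choose a partial isometry $w_z$ with initial projection $P(z)$ and with range in $E_\nu\cap\ker P(z)$. Put
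\[ w=\sum_z\chi_zw_zP,\qquad T_s=(1-s)P+sw . \]
At each point, at most $2^D$ terms of the sum are non-zero, and they have orthogonal ranges. Hence a unit vector $\xi$ in the range of $P$ satisfies $\nm{w\xi}\geq1-\ep$ and $\nm{Pw\xi}\leq1/8$. It follows that
\[ \nm{T_s\xi}\geq\max\{1-\tfrac98s,\ \tfrac34s\}\geq1/4 . \]
The range projections $T_s(T_s^*T_s+1-P)^{-1}T_s^*$ therefore form a homotopy with Lipschitz constant $\lesssim L$. It ends at a map into the Grassmannian of $n$-planes in $E$. The inclusion of this Grassmannian in $Y$ is $(d+1)$-connected, so the map is null-homotopic there. Only finitely many such Grassmannians occur, up to isometry.
\end{proof}

A Riemannian symmetric space is called irreducible if its universal cover is not a non-trivial Riemannian product.

\begin{thm}\label{main2}
For every complex $X$ there is a constant $C$ with the following property. Every null-homotopic $L$-Lipschitz map from $X$ to any irreducible Riemannian symmetric space $Y$ has a $CL$-Lipschitz null-homotopy $I\times X\to Y$.
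\end{thm}
\begin{proof}
We must bound $C(X,Y)$, and we may assume that $Y$ is simply connected. If $Y$ is not of compact type, it is a Hadamard manifold and $C(X,Y)\leq1+\diam X$.

Let $Y$ be of compact type. By Cartan's classification (\cite[Chapter X]{He}), apart from finitely many homothety classes, $Y$ is homothetic to a Riemannian factor of the universal cover of a classical space $Y'$. Here $Y'$ carries the invariant Riemannian metric induced by $\nm{\cdot}_2$. A map from a path metric space has the same Lipschitz constant for this Riemannian distance as for the distance $\nm{u-v}_2$. Hence Theorem \ref{main1} and \eqref{product} bound $C(X,Y)$. The finitely many remaining spaces are covered by Theorem \ref{fixed}.
\end{proof}

Taking $X$ to be a sphere, we obtain the following.

\begin{cor}
For each $k\geq1$ there is a constant $C_k$ such that every null-homotopic $L$-Lipschitz map from $S^k$ to an irreducible symmetric space extends to a $C_kL$-Lipschitz map on the unit ball of $\R^{k+1}$. In particular, there is a universal constant $C$ such that every closed curve of length $\ell$ in a simply connected irreducible symmetric space bounds a disc of area at most $C\ell^2$.
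\end{cor}

For groups, the estimate applies to arbitrary pairs of homotopic maps.

\begin{cor}
For every complex $X$ there is a constant $C$ with the following property. Let $Y$ be a compact simple Lie group with a bi-invariant Riemannian metric, or one of $SO(n)$, $U(n)$ and $Sp(n)$ with a Schatten norm. If two homotopic $L$-Lipschitz maps $f,g:X\to Y$ agree at a point $x_0$, then there is a $CL$-Lipschitz homotopy between them.
\end{cor}
\begin{proof}
The map $fg^{-1}$ is null-homotopic and $2L$-Lipschitz. Let $H$ be a null-homotopy given by Theorem \ref{main1} or Theorem \ref{main2}. Then $H(s,x)H(s,x_0)^{-1}g(x)$ is a homotopy from $f$ to $g$.
\end{proof}

\begin{rem}
By \eqref{product}, a product of $r$ irreducible spaces satisfies the estimate of Theorem \ref{main2} with the constant $C\sqrt r$. We do not know whether the dependence on $r$ can be removed.
\end{rem}

We close by showing that Theorem \ref{main1} does not extend to all unitarily invariant norms. The Ky Fan norm $\nm{x}_{(r)}$ is the sum of the $r$ largest singular values of $x$. We write $\Lip_{(r)}$ for the corresponding Lipschitz constant.

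\begin{prop}\label{KyFan}
There are null-homotopic maps $f_r:S^3\to U(2+2r^3)$ with $\Lip_{(r)}(f_r)=O(r)$ such that any null-homotopies $H_r:I\times S^3\to U(2+2r^3)$ of these maps satisfy $\Lip_{(r)}(H_r)/r\to\infty$.
\end{prop}
\begin{proof}
Identify $S^3$ with $SU(2)$. Let $g_r:S^3\to SU(2)$ be a map of degree $r^3$ with Lipschitz constant $O(r)$. Let $h_r$ be the block sum of $r^3$ copies of the map $x\mapsto x^{-1}$. Then $f_r=g_r\oplus h_r$ is null-homotopic and $\Lip_{(r)}(f_r)=O(r)$.

Suppose that $\Lip_{(r)}(H_r)\leq Cr$ for all $r$ in an infinite set. Let $B=\prod_rM_{2+2r^3}(\C)$, where $r$ runs over this set. Let $\mathcal J\subset B$ be the closure of the ideal of sequences $(x_r)_r$ with $\rank x_r=O(r)$. For any two points $y,y'$, the $(r+1)$-st singular value of $H_r(y)-H_r(y')$ is at most $C$ times the distance from $y$ to $y'$. Hence $(H_r)_r$ defines a continuous homotopy in the unitary group of $B/\mathcal J$. It starts at the image of the continuous map $h=(1_2\oplus h_r)_r:S^3\to U(B)$, and it ends at a constant map.

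Thus the class of $h$ in $K_4(B)\cong K_0(B)$ comes from $K_0(\mathcal J)$. The ideal $\mathcal J$ has an approximate unit of projections, and every projection over $\mathcal J$ has a rank sequence of order $O(r)$. But the components of the class of $h$ have absolute value $r^3$. This is a contradiction.
\end{proof}

\end{document}
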